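\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ab}{\bar\alpha}
\newcommand{\be}{\beta}
\newcommand{\bb}{\bar\beta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\mb}{\int\!\frac{dz}{2\pi i}\,}
\newcommand{\pv}{\Big[\frac1v\Big]_+}
\newcommand{\nn}{\nonumber\\}

\title{Electroweak singlet form factors at two loops\\ beyond logarithmic accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
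We derive the complete leading-power two-loop electroweak corrections to the
high-energy form factors of massless chiral fermions coupled to an
$\mathrm{SU}(2)\times\mathrm U(1)$ singlet current. The result includes the
non-logarithmic term and is exact in the ratios of the W, Z, Higgs and top
masses. It consists of explicit terms and convergent integrals of dimension at
most three. As a special case we obtain the non-Abelian two-loop constant of the
SU(2) Higgs model.
\end{abstract}

\section{Introduction}

Far above the weak scale, and up to powers of $M_W^2/s$, the two-loop electroweak
(EW) correction to a fermionic form factor is a quartic polynomial in
$L=\ln(-s/M_W^2)$. Its terms are called leading (LL), next-to-leading (NLL), and
so on, down to the linear logarithm (N$^3$LL) and the constant (N$^4$LL). Their
signs alternate, and in model calculations the constant can be as large as the
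whole polynomial at energies of several TeV \cite{FKM}.

The one-loop logarithms are universal \cite{DP}, and evolution equations predict
the higher orders up to NNLL \cite{FLMM,KMPS}. For the singlet form factors,
Pozzorini derived the two-loop NLL terms from the broken Lagrangian \cite{Poz}.
This calculation was extended to general fermionic processes \cite{DJP}, and NLL
accuracy has since been automated \cite{LM}. Jantzen, K\"uhn, Penin and Smirnov
reached N$^3$LL in the SU(2) Higgs model and used this to approximate the Standard
Model (SM) \cite{JKPS,JS}. The two-loop constant is known for massless matter
loops \cite{FKM} and for Abelian exchange with a single mass scale
\cite{FKPS,JS}. The non-Abelian constant was left open in Ref.~\cite{JS}. In the
effective-theory approach it is part of the matching at the weak scale. This
matching is known at one loop \cite{CGKM}, and its two-loop vertex part was not
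computed in Ref.~\cite{AK}. Full two-loop corrections to a specific four-fermion
process have recently been obtained \cite{DY}, but we know of no expression for
the Sudakov constant in a non-Abelian Higgs theory.

Here we compute this constant in the SM, with $\gamma$--Z mixing, the Z--W mass
gap and a massless photon. The logarithms come out of the same calculation and
serve as checks. Section~\ref{se:def} lists the known results that we use,
Section~\ref{se:res} states the result, Section~\ref{se:der} derives it, and
Section~\ref{se:chk} compares it with earlier work.

\section{Perturbative and asymptotic expansion}\label{se:def}

Let $F_\sigma$ be the form factor of a massless fermion of chirality
$\sigma=\pm$, normalised to one at tree level. The singlet current couples to the
open fermion line only, as it does for a gluon. We neglect quark mixing and all
fermion masses except $m_t$. The external fermion is any lepton or quark other
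than $t$ and $b_L$. In $d=4-2\e$ dimensions we write
\begin{equation}
\ln F_\sigma=\frac{\cE_1}{16\pi^2}+\frac{\cE_2}{(16\pi^2)^2}+\dots
\end{equation}
The masses are renormalised on shell, and $g_1,g_2$ are $\overline{\rm MS}$
couplings at a scale $\mu$, which we set to one. These couplings define $e$,
$s_w$ and $c_w$. We work at $s<0$ and continue by $s\to s+i0$.

For $V=A,Z$ the couplings of the fermion are $I_A=-eQ$ and
$I_Z=e(T^3-s_w^2Q)/(s_wc_w)$. Those of its isospin partner are $I'_V$, and
$\delta_V=I_V-I_V'$. We put $C_V=I_V^2$, and $C_W=g_2^2/2$ for $\sigma=-$,
$C_W=0$ for $\sigma=+$. With the SU(2) Casimir $C_\sigma$ and $y_f=Q-T^3$,
\begin{gather}
C=\sum_{a=A,Z,W}C_a=g_1^2y_f^2+g_2^2C_\sigma,\qquad
\dot C_a=\Big(\frac{19}6g_2^4\frac{\partial}{\partial g_2^2}
-\frac{41}6g_1^4\frac{\partial}{\partial g_1^2}\Big)C_a,\nn
K_g=2g_2^4C_\sigma,\qquad K_f=5g_1^4y_f^2+3g_2^4C_\sigma,\qquad
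K_s=\tfrac12(g_1^4y_f^2+g_2^4C_\sigma).
\end{gather}
In loop functions a boson label $a,b,c$ stands for its squared mass, so $A$ means
$0$. We use $\bar x=1-x$ for any variable, $H_x=\psi(1+x)+\gamma_E$,
$L_a=\ln(-s/a)$, and
\begin{gather}
h=H_{1-\e},\qquad \kappa=\frac{\eb}{2-\e},\qquad
B_\e=e^{\gamma_E\e}\frac{\Gamma(\e)\Gamma(\eb)^2}{\Gamma(2\eb)},\nn
\tau_a=e^{\gamma_E\e}\Gamma(\e)a^{-\e},\qquad
\Omega_a=2e^{2\gamma_E\e}\Gamma(\e)\Gamma(2\e)\Gamma(\eb)a^{-2\e},\qquad
\tau_0=\Omega_0=0 .
\end{gather}
We take three results from the literature.

\paragraph{(i) Factorisation.} Up to power corrections \cite{Col,CGKM,CFHKM},
\begin{equation}\label{fact}
F_\sigma=F_{\rm hard}\,D,\qquad D=J^2/S .
\end{equation}
Here $F_{\rm hard}$ is the form factor with all masses set to zero. The factor
$J$ is the on-shell matrix element of the fermion field attached to a light-like
Wilson line, and $S$ is the vacuum expectation value of two such lines. A rapidity
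regulator, common to $J$ and $S$, cancels in $D$. The ultra-collinear regions of
individual photonic graphs cancel in the sum (see Ref.~\cite{SSS}), and
scaleless integrals vanish.

\paragraph{(ii) The massless form factor.} In terms of bare couplings, the one-
and two-loop coefficients of $\ln F_{\rm hard}$ are $C\cH_1$ and $\cH_2$, where
\cite{hard}
\begin{align}
\cH_1&=-(2-\e+2\e^2)B_\e(-s)^{-\e}/\e,\nn
\cH_2&=(-s)^{-2\e}\Big[C^2\cH_F+K_g\cH_g+\Big(K_f+\frac{K_s}{4\eb}\Big)\cH_f\Big],\nn
\cH_F&=\frac{-\frac34+6\zeta_2-12\zeta_3}{\e}-\frac18+29\zeta_2-30\zeta_3-22\zeta_4,\nn
\cH_g&=-\frac{11}{6\e^3}+\frac{\zeta_2-\frac{83}9}{\e^2}
+\frac{13\zeta_3-\frac{11}6\zeta_2-\frac{4129}{108}}{\e}
-\frac{89173}{648}-\frac{119}9\zeta_2+\frac{467}9\zeta_3+22\zeta_4,\nn
\cH_f&=\frac2{3\e^3}+\frac{28}{9\e^2}+\frac{\frac{353}{27}+\frac23\zeta_2}{\e}
+\frac{7541}{162}+\frac{28}9\zeta_2-\frac{52}9\zeta_3 .
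\end{align}
The factor $1/(4\eb)$ is the ratio of the scalar and fermionic massless vacuum
polarisations.

\paragraph{(iii) One-loop self-energies.} By $\Sigma^W$, $\Sigma^{ZZ}$,
$\Sigma^{AZ}$ and $\Sigma^{AA}$ we mean $16\pi^2$ times the unrenormalised
transverse self-energies in the 't~Hooft--Feynman gauge, given in Appendix~B of
Ref.~\cite{Den}. We omit the massless fermions from $\Sigma^{AA}$, since their
contribution to $D$ is scaleless.

\section{Results}\label{se:res}

The one-loop term is
\begin{equation}\label{one}
\cE_1=\sum_aC_a[\cH_1+D_1(a)],\qquad D_1(a)=-2\tau_a(L_a+H_{\e-1}-2h+\kappa).
\end{equation}
Up to $O(\e)$ and power corrections, the two-loop term is
\begin{equation}\label{main}
\cE_2=\cH_2+D_2+D_\Sigma-\frac1\e\sum_a\dot C_a[\cH_1+D_1(a)],
\end{equation}
where $D_\Sigma$ is given in \eqref{DS} and
\begin{align}
D_2={}&\sum_{V,V'}C_VC_{V'}\big[\cP(V,V')+\cX(V,V')\big]+C_W^2\cP(W,W)
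+2\kappa^2\Big(\sum_aC_a\tau_a\Big)^2\nn
&+C_W\sum_{V}\Big\{I_V^2\cP(V,W)+I_V'^2\cP(W,V)+2I_VI_V'\cX(V,W)\nn
&\hspace{2cm}+I_V\delta_V\big[\cT(V,W,W)+\cT(W,V,W)\big]-I_V'\delta_V\cT(W,W,V)\Big\}.
\label{D2}
\end{align}
The functions $\cP$, $\cX$ and $\cT$ belong to the planar, crossed and
triple-gauge coupling structures. They vanish if all their arguments do. To
specify them we define
\begin{gather}
\langle f\rangle_r=\int_{\frac12-i\infty}^{\frac12+i\infty}\frac{dz}{2\pi i}\,
\frac{\pi^2r^z}{\sin^2\pi z}f(z),\qquad
\varphi(z)=-\frac1z+2z\sum_{n\ge0}\frac{(-1)^n}{(n+z)^2},\nn
\Theta=\zeta_2+5\zeta_3\e+\tfrac{31}2\zeta_4\e^2 .
\end{gather}

\paragraph{Planar and crossed functions.} We have
\begin{equation}\label{PX}
\cP=\cL+\cR,\qquad
\cX=\big[2\cV-\cL\big]_{\rm sym}-\rho_X-4\psi'(2-\e)\tau_a\tau_b,
\end{equation}
where ``sym'' is the average over $a\leftrightarrow b$. For $a>0$ and $b\ge0$,
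\begin{align}
\cL(a,b)&=\frac{2\Omega_a}\e\Big[L_a+H_\e+H_{2\e-1}-2h-\frac2\e\Big]
-4\av{\frac{L_a+2H_z-2-3/z}{z^2}}_{b/a},\label{L}\\
\cR(a,b)&=\Omega_a\Big[\frac2\e+\kappa\Big]-2\av{\frac{4+z}{z^2(2-z)}}_{b/a},\label{R}\\
\cV(a,b)&=\Omega_a\Big[H_{\e-1}+2(1-2\e)\Theta-\frac2{1-2\e}\Big]
+4\av{\frac{\varphi(z)}{z(2-z)}-\frac{\varphi(1-z)}{z(1+z)}}_{b/a},\label{V}\\
\rho_X(a,b)&=4\kappa^2\tau_a\tau_b-\frac{\e(1-4\e+2\e^2)\Omega_a}{(2-\e)(1-2\e)}
+4\av{\frac1{4-z^2}}_{b/a}.\label{rX}
\end{align}
For $a=0$ one has $\rho_X(0,b)=\rho_X(b,0)$ and
\begin{gather}
\cL(0,b)=\frac{2\Omega_b}\e\big[L_b+H_\e+H_{2\e-1}-2h\big],\qquad
\cR(0,b)=\eb\,\Omega_b\Big[\frac2\e-\kappa\Big],\nn
\cV(0,b)=\Omega_b\Big[\e\eb\,\Theta-\frac{\eb}\e+\frac{2(\e-H_\e)}{\e(1-2\e)}\Big].
\label{zero}
\end{gather}

\paragraph{Triple-gauge function.} We have
$\cT(a,b,c)=\cT_0+\cT_1+\cT_2+\cT_3$. Let $\al,\be,v$ run over $[0,1]$, and put
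\begin{equation}\label{m2}
u=\be v,\qquad m^2=\bb a+\frac{\be\bar v}{\al}\,b+\frac{\be}{\ab}\,c,\qquad
g_0(u)=-\frac{\ln u+\bar u}{\bar u^2}.
\end{equation}
For $a,b>0$ and $c\ge0$,
\begin{align}
\cT_0={}&\tau_a\tau_b\big[6\zeta_2-4\psi'(2-\e)-2\psi'(\e)-\ln^2(a/b)\big],\label{T0}\\
\cT_1={}&-\frac{2\Omega_b}\e\Big[L_b+H_{2\e-1}+2H_\e-2h-\frac3\e\Big]
+4\av{\frac{L_b+H_z-H_{-z}-2-4/z}{z^2}}_{a/b}\nn
&+2\tau_a\tau_b\big[H_{-\e}^2+\zeta_2-\psi'(\eb)-2H_{-\e}(L_a+H_{\e-1}-2h)\big]\nn
&-4\int\frac{d\al}\al\int_0^\infty\!\frac{dt}{t+a}
\Big(\ln\frac{-s\al}t-2\Big)\ln\Big(1+\frac{\al c}{\ab(b+\al t)}\Big),\label{T1}\\
\cT_2={}&\frac{2\Omega_a}{1-2\e}\Big[-2L_a-H_\e+2H_{-\e}-2H_{2\e}+2H_{-2\e}
+\frac{6-2\e}{\eb}-\frac{3-3\e+\e^2}{2-\e}\Big]\nn
&-\int\frac{d\al\,d\be\,dv}\be\,w_0\ln\frac{m^2}{\bb a},\label{T2}\\
\cT_3={}&-4\Omega_b\Big[H_{-2\e}-H_{-\e}+\frac1{1-2\e}\Big]
+8\int d\al\,d\be\,dv\,\frac{\ab\bar v}\al\,g_0(u)\ln\frac{\al m^2}{\be\bar vb},\label{T3}
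\end{align}
with $\int_0^1dv\,\delta(v)=1$ and
\begin{equation}
w_0=-8\delta(v)\Big[\ln\frac{-s\be}{\sqrt{m^2\bb a}}-\frac12\Big]-8\pv
+12\ab+8\al\be+2\be-8g_0(u)\big[\ab(2\bar u+\bb)+\be\big].
\end{equation}
Equation~\eqref{T2} also holds for $b=0$, and \eqref{T3} for $a=0$. If $ab=0$,
then $\cT_0=0$. The remaining photonic cases are
\begin{align}
\cT_1(0,b,b)&=-\frac{2\tau_b^2}\e\Big[L_b+3H_\e-2H_{2\e}-2h-\frac7{2\e}\Big],\nn
\cT_1(a,0,a)&=-\frac{2\tau_a^2}\e\Big[L_a+H_\e-2h-\frac1{2\e}\Big]-\frac{2\Omega_a}{\e^2},\nn
\cT_2(0,b,b)&=\tau_b^2\Big[\frac{4L_b}{1+2\e}-\frac8\e+1+\e\Big(\frac{15}2+2\zeta_2\Big)
+\e^2\Big(22\zeta_3-2\zeta_2-\frac{301}4\Big)\Big],\nn
\cT_3(a,0,a)&=\frac{4\tau_a^2}{1-2\e}\big[1+\e(\zeta_2-4\zeta_3)
+\e^2(2\zeta_2+\zeta_3+\zeta_4)\big].\label{Tph}
\end{align}

\paragraph{Self-energy insertions.} With
$\hat\Sigma(k^2)=\Sigma(k^2)-{\rm Re}\,\Sigma(M^2)$, define
\begin{align}
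\Phi(t)&=\frac{C_W\hat\Sigma^W(-t)}{(t+M_W^2)^2}+\frac{C_Z\hat\Sigma^{ZZ}(-t)}{(t+M_Z^2)^2}
+\frac{2I_AI_Z\Sigma^{AZ}(-t)}{t(t+M_Z^2)}+\frac{C_A\Sigma^{AA}(-t)}{t^2},\nn
\Pi&=\frac{(5-3\e)K_g-4\eb\,(K_f-\frac{20}3e^4Q^2)-K_s}{3-2\e},\qquad
R_Z=\frac{\dot C_Z-4C_WI_Z\delta_Z}\e,\nn
R_A&=e^2C_A\big[(7+\tfrac23\e)\tau_W-\tfrac{16}9\tau_{m_t^2}\big]-4C_WI_A\delta_A\tau_W,\nn
\Phi_R(t)&=\lim_{\e\to0}\Big[\Phi(t)-\frac{R_A}t-\frac{R_Z}{t+M_Z^2}
-\frac{\Pi B_\e t^{-\e}-R_A-R_Z}{t+M_W^2}\Big].\label{Phi}
\end{align}
Then
\begin{align}
D_\Sigma={}&-\frac{\Pi\,\Omega_W}{1-2\e}\big[L_W+H_{2\e-1}-H_{-2\e}+H_{-\e}-2h+\kappa\big]\nn
&+R_ZD_1(Z)-(R_A+R_Z)D_1(W)+\int_0^\infty\!dt\,\Phi_R(t)\Big(3-2\ln\frac{-s}t\Big).
\label{DS}
\end{align}

All integrals in this section converge and are independent of $\e$. They depend
on $s$ only through an explicit linear logarithm. Thus \eqref{main} fixes every
coefficient of the two-loop form factor $\cE_2+\frac12\cE_1^2$, including the
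constant. The Higgs and top masses enter only through $D_\Sigma$. For
right-handed fermions only the first and third terms of \eqref{D2} remain.

\section{Two-loop diagrams}\label{se:der}

\subsection{Rules and one-loop integrals}

We use the 't~Hooft--Feynman gauge and suppress the factor $e^{\gamma_E\e}$ per
loop. In $J$ the fermion has momentum $p$, and the Wilson line has direction $n$,
with $n^2=0$ and $n\cdot p=1$. For boson momenta $k,l$ we write $x=n\cdot k$,
$y=n\cdot l$, $t_k=-k^2$ and $P_k=-(p-k)^2$. Transverse products are Euclidean,
and $k_\perp^2=xP_k+\bar xt_k$.

A boson $a$ contributes $-\int_kg_{\mu\nu}/(t_k+a)$, where
$\int_k=\int d^dk/(i\pi^{d/2})$. Its emission from the fermion gives
$T^a(\slashed p-\slashed k)\gamma^\mu/P_k$, and its absorption on the line gives
$T^an^\mu/x$. The generators include the couplings. Spinor chains are projected
with ${\rm tr}\,\Gamma=\frac14{\rm Tr}(\slashed n\Gamma\slashed p)$. Terms with
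$\gamma_5$ drop out, since only $n$ and $p$ are available. The basic integral is
\begin{equation}\label{basic}
\int_k\frac{\chi(x)}{(t_k+a)P_k^{1+z}}=\frac{\Gamma(\e+z)}{\Gamma(1+z)}
\int_0^1dx\,x^z(\bar xa)^{-\e-z}\chi(x).
\end{equation}

As rapidity regulator we give the lines a finite length $\Lambda$, as for
light-like Wilson loops \cite{KK}, and rotate the line parameters to the
imaginary axis. For large $\Lambda$, both $J$ and $S$ become polynomials in
$\ell=\ln\Lambda+\gamma_E$. Since $D$ is independent of $\ell$, we set $\ell=0$.
The value at $\ell=0$ of such a function $f$ is the $\eta^0$ coefficient of
$\int d\Lambda\,e^{-\eta\ell}f'(\Lambda)$. In this transform one and two
attachments to the line give
\begin{equation}\label{reg}
N_\eta x^{\eta-1},\qquad
N_\eta\frac{x_o^{\eta-1}-(x_o+x_i)^{\eta-1}}{x_i},\qquad
N_\eta=e^{-\gamma_E\eta}\Gamma(1-\eta),
\end{equation}
where $o$ labels the outer attachment and $i$ the inner one.

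In $S$, a boson joining the points $\lambda_1,\lambda_2$ of the two lines gives
$-2\,\mathcal G_a(\vartheta)\,d\lambda_1d\lambda_2/(-s)$. Here
$\vartheta=\lambda_1\lambda_2/(-s)$ and
$\int d\vartheta\,\vartheta^z\mathcal G_a=\Gamma(1+z)\Gamma(\e+z)a^{-\e-z}$.
The one-loop transforms, taken in the product of the two lengths for $S$, are
\begin{equation}\label{tr1}
\tilde j_a=-2\tau_aN_\eta B(\eta,2-\e),\qquad
\tilde S_a=-\frac2\eta\Gamma(1-\eta)\Gamma(\e-\eta)a^{-\e}e^{-\eta(L_a+2\gamma_E)},
\end{equation}
with Euler's function $B$. Hence $j_a=2h\tau_a$ and $S_a=2\tau_a(L_a+H_{\e-1})$.
A fermion self-energy multiplies the propagator by $-\rho_a(P)$, where
\begin{equation}
\rho_a(P)=2\eb\,\Gamma(\e)\int_0^1d\xi\,\bar\xi^{1-\e}(a+\xi P)^{-\e},\qquad
\rho_a\equiv\rho_a(0)=2\kappa\tau_a .
\end{equation}
The combination $D_1=2j_a-S_a-\rho_a$ is \eqref{one}. By linearity, a general
propagator $f(t)$ gives
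\begin{equation}\label{lin}
j=2h\{f\},\qquad S=2\Big\{f\Big(\ln\frac{-s}t+H_{-\e}\Big)\Big\},\qquad
\rho=2\kappa\{f\},\qquad \{f\}=\int_0^\infty\!\frac{dt\,t^{-\e}}{\Gamma(\eb)}f(t).
\end{equation}

Scalars do not couple to the external fermion. Apart from boson self-energy
insertions, every two-loop graph therefore has one of the coupling factors
\[
T^aT^bT^bT^a,\qquad T^bT^aT^bT^a,\qquad N^{bca}=if^{bac}T^bT^cT^a .
\]
The last two are symmetric in $a\leftrightarrow b$, so we may interchange these
labels in their coefficients. They obey
\begin{equation}\label{col}
T^bT^aT^bT^a=C_aC_b-\sum_cN^{bca}.
\end{equation}
A neutral boson couples with $I_V'$ between two W vertices and with $I_V$
otherwise. Thus $N=C_WI_V\delta_V$ if $V$ is $a$ or $b$, and
$N=-C_WI'_V\delta_V$ if $V$ is $c$. The crossed factor vanishes for two W bosons.
These are the coefficients in \eqref{D2}.

Taking the logarithm of $D$ adds $C_aC_b(\frac12\rho_a\rho_b-Y)$ for each ordered
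pair, where
\begin{equation}
Y=j_aj_b-\tfrac12S_aS_b .
\end{equation}
The $\rho_a\rho_b$ term is the third term of \eqref{D2}.

\subsection{Ladders and nested self-energies}

Let the fermion emit first $a$ and then $b$, and let both end on the line. The
numerator is $4\bar x(1-x-y)$. The inner loop sets $y=\xi\bar x$ and gives
$\Gamma(\e)[\bar\xi(b+\xi P_k)]^{-\e}$. We split $b+\xi P_k$ by a Mellin--Barnes
(MB) integral and use \eqref{basic}. The result is
\begin{equation}\label{lad}
4\mb\frac{\Gamma(\e+z)\Gamma(\e-z)}{z\,a^{\e+z}b^{\e-z}}
\int dx\,d\xi\;x^z\bar x^{2-\e-z}\xi^{-z}\bar\xi^{1-\e}\,w,
\end{equation}
with $0<{\rm Re}\,z<\e$ and $w$ taken from \eqref{reg}.

For the planar ladder,
\[
\frac{w}{N_\eta}=\frac{x^{\eta-1}}{x+y}+\frac{x^\eta-(x+y)^\eta}{y(x+y)}.
\]
On expanding $1/(x+y)$ in powers of $\bar x\bar\xi$, the first term integrates to
$\Gamma(z+\eta)\Gamma(1-z)\Gamma(2-\e)/[\eta\Gamma(2-\e+\eta)]$. The second is of
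order $\eta$. It contributes only from $x,\xi\to0$, where it gives
$-\pi H_z/\sin\pi z$. The $\eta^0$ coefficient of the sum is
$-\pi(h+1/z)/\sin\pi z$. The planar ladder in $S$ is
\[
4\int_{\vartheta_2<\vartheta_1}d\vartheta_1d\vartheta_2\,
\mathcal G_a(\vartheta_1)\mathcal G_b(\vartheta_2)
\ln\frac{\vartheta_1}{\vartheta_2}\ln\frac{\Lambda^2}{-s\vartheta_1},
\]
in which we insert $\theta(X-1)\ln X=\mb X^z/z^2$. Twice the collinear ladder
minus the soft one is
\begin{gather}
\cL=4\mb\frac{G(z)}{z^2}\Big[L_a+H_z+H_{\e+z-1}-\frac2z-2h\Big],\label{Lmb}\\
G(z)=\Gamma(1+z)\Gamma(1-z)\Gamma(\e+z)\Gamma(\e-z)\,a^{-\e-z}b^{z-\e}.\nonumber
\end{gather}
Under the integral with $G/z^2$, integration by parts allows the replacement
\begin{equation}\label{ibp}
L_a+H_z+H_{\e+z-1}-2/z\ \longleftrightarrow\ L_b+H_{-z}+H_{\e-z-1}.
\end{equation}

The insertion of $\rho_b(P_k)$ into the one-loop graphs gives, in the same way,
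\begin{equation}\label{Rmb}
\cR=2\int_k\frac{\bar x\,(2/x+\eb)\,\rho_b(P_k)}{(t_k+a)P_k}
=4\eb\mb\frac{G(z)}{z^2}\,\frac{2+\kappa z}{2-\e-z}.
\end{equation}
We move the contours to ${\rm Re}\,z=\frac12$, where $\e$ can be set to zero. Only
the pole at $z=\e$ is crossed, and its contribution follows from the replacement
$G\to\e\Omega_a/2$. This gives \eqref{L} and \eqref{R}. For $a=0$ only the pole at
$z=-\e$ contributes. With \eqref{ibp} this gives the first line of \eqref{zero}.

For the sum of the planar and crossed ladders, $w$ is a product of two
single-attachment factors. With $w=x^{\eta_1-1}y^{\eta_2-1}$ the parameter
integral in \eqref{lad} is
\[
\Gamma(\eta_1+z)\Gamma(\eta_2-z)\Gamma(2-\e)/\Gamma(2-\e+\eta_1+\eta_2).
\]
After $z\to-z$, the opposite order of emission gives minus the same integrand,
with the contour on the other side of $z=0$. The sum is the residue at $z=0$,
which is the double moment of $4\tau_a\tau_b(1-x-y)^{1-\e}\theta(1-x-y)$. The
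product $j_aj_b$ corresponds instead to $4\tau_a\tau_b(\bar x\bar y)^{1-\e}$. The
difference needs no regulator and equals $-4\psi'(2-\e)\tau_a\tau_b$. In $S$ the
ladders add up to the product of the one-loop graphs. The crossed ladders
therefore contribute
\[
Y-4\psi'(2-\e)\tau_a\tau_b-\cL_{\rm sym}.
\]
By \eqref{col}, this $Y$ and the one from the logarithm combine into $-Y$ times
the triple-gauge factor $N$.

\subsection{Abelian vertex correction}

Let $a$ end on the line and let $b$ correct its emission vertex. Put $q_1=p-k$,
$q_2=p-l$ and $r=p-k-l$. The numerator is
\[
{\rm tr}(\slashed q_1\gamma^\mu\slashed r\slashed n\slashed q_2\gamma_\mu)
=4\big[\bar yk_\perp^2-\eb\bar xl_\perp^2+(x-\eb y)k_\perp\!\cdot l_\perp\big].
\]
We assign Feynman parameters $\al,\ab v,\ab\bar v$ to the lines $r,b,q_2$. The
$l$ integral becomes
\[
4\int\ab\,d\al\,dv\big[\Gamma(1+\e)\Delta^{-1-\e}k_\perp^2\ab(v+\eb\al\bar v)
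-\eb^2\bar x\,\Gamma(\e)\Delta^{-\e}\big],
\]
with $\Delta=\al\ab[\hat m^2-(k-vp)^2]$ and $\hat m^2=vb/\al$. We combine $\Delta$
first with $t_k+a$, using a parameter $\be$, and then with $P_k$. For any
$\hat m^2$ this gives
\begin{equation}\label{rule}
\int\ab\,d\al\,dv\int_k\frac1{x(t_k+a)P_k}
\begin{pmatrix}\bar x\,\Gamma(\e)\Delta^{-\e}\\ k_\perp^2\Gamma(1+\e)\Delta^{-1-\e}\\
P_k\chi(x)\Gamma(1+\e)\Delta^{-1-\e}\end{pmatrix}
=\int d\nu\begin{pmatrix}\ab\bar u\,g(u)\\ \eb\be g(u)/\al\\ \chi(u)/(\al v)\end{pmatrix},
\end{equation}
where $u=\be v$, $m^2=\bb a+\be\hat m^2$ and
\[
d\nu=\Gamma(2\e)(\al\ab)^{-\e}\be^{\e-1}(m^2)^{-2\e}d\al\,d\be\,dv,\qquad
g(u)=\int_0^1\frac{d\xi\,\xi^{1-\e}}{1-\xi\bar u}.
\]
The graph is thus $V_1+V_2$, with
\begin{equation}
V_1=-4\eb^2\int d\nu\,\ab\bb\,g(u),\qquad V_2=4\eb\int d\nu\,\frac{\ab u}\al\,g(u).
\end{equation}
We define $\cV(a,b)=V_1(a,b)+V_2(b,a)$.

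The single-scale integrals follow from $\bar ug'=(2-\e)g-1/u$. This equation
implies
\begin{align}
\eb\int_0^\be\! du\,g&=\bb g(\be)+\ln\be+h,&
\e\int_0^\be\! du\,\bar ug&=\be-h-\ln\be-\bb^2g(\be),\label{g1}\\
\eb\int_0^1\! d\be\,\be^{-\e}g(u)&=\bar vg(v)+\frac1\eb,&
\e\int_0^1\! d\be\,\be^{-1-\e}\bar ug(u)&=\frac1\e+\frac v\eb-\bar v^2g(v).\label{g2}
\end{align}
For $m^2=\bb a$ one has $\int d\nu=\Omega_a/[2(1-2\e)]$. We use \eqref{g1}, the
series $g(\be)=\sum_n\bb^n/(n+2-\e)$ and Gauss's summation theorem. The normalised
averages are then
\begin{equation}\label{avg}
\bb g\to-\frac{1-2\e}{\eb^2}H_{\e-1},\qquad \be g\to\frac{H_\e}\eb,\qquad
ug\to\frac{H_\e-\e}{\eb^2}.
\end{equation}
For $a=0$ we integrate over $\be$ at fixed $u$. What remains are moments
$\tilde g(x)=\int du\,u^{x-1}g$, which satisfy
\begin{gather}
x\tilde g(x)-(x-\eb)\tilde g(x+1)=\frac1x,\qquad
\tilde g(1+x)=\frac1{\eb^2}-\frac{x+\e}\eb\Theta_x,\label{mom}\\
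\Theta_x=\sum_{n\ge1}\frac{(n-1)!}{(1+x)_n(n-\e)}
=\zeta_2+(\e-2x)\zeta_3+(\e^2-\tfrac54\e x+3x^2)\zeta_4+\dots\nonumber
\end{gather}
With $\Theta=\Theta_{-2\e}$ we find
\begin{align}
V_1(a,0)&=\Omega_aH_{\e-1},& V_2(0,a)&=2\Omega_a\Big[(1-2\e)\Theta-\frac1{1-2\e}\Big],\nn
V_1(0,b)&=\eb\,\Omega_b\Big[\e\Theta-\frac1\e\Big],&
V_2(b,0)&=\frac{2\Omega_b(\e-H_\e)}{\e(1-2\e)}.\label{Vs}
\end{align}
The second line gives $\cV(0,b)$.

For two masses we split $m^2$ by an MB integral and shift the contour as before.
The residue is the first line of \eqref{Vs}. At $\e=0$ we insert
$g_0=-\sum_{n\ge0}\partial_n[(n+1)u^n]$ and obtain
\begin{align*}
\int d\be\,dv\,\be^{z-1}\bb^{1-z}v^zg_0
&=\Gamma(z)\Gamma(2-z)\int_0^1dv\Big(\frac v{\bar v}\Big)^z\int_v^1\frac{dx}x\bar x^{z-1}\\
&=\Gamma(z)\Gamma(2-z)\int_0^1d\xi\,\xi^{z-1}
\Big[\frac{1-\xi}{1+\xi}-\frac{2\xi\ln\xi}{(1+\xi)^2}\Big],
\end{align*}
where $\xi=v\bar x/\bar v$. The last integral is $\varphi(z)$. The same formula
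with $z\to z+1$ applies to $V_2$, and the interchange of $a$ and $b$ reverses the
sign of $z$. This gives \eqref{V}.

\subsection{Crossed self-energy}

Write a fermion self-energy as $\slashed U(p)$. Its contribution to $\ln D$ is
$-\rho$, with $\rho=\frac1d\,\partial_p\!\cdot U|_{p=0}$. In Euclidean notation
the crossed graph has
\[
U=4\eb\int_{k,l}\frac{(2+\e)(q_1\!\cdot q_2)r-\e[(r\cdot q_2)q_1+(r\cdot q_1)q_2]}
{q_1^2q_2^2r^2(k^2+a)(l^2+b)}.
\]
Consider the divergence of the integrand, without the two boson propagators. Its
terms with $r^2$ in the denominator are
\[
(2+\e)\big[(\e-\tfrac12)n_1-\tfrac12n_2\big]-\e\big[n_3-\tfrac12n_1-\tfrac12n_2\big],
\]
\[
n_1=\frac{1/k^2+1/l^2}{r^2},\qquad n_2=\frac{l^2/k^4+k^2/l^4}{r^2},\qquad
n_3=\frac{(k^2-l^2)^2}{k^2l^2r^4}.
\]
We subtract the term proportional to $1/(k^2l^2)$ that describes both vertex
subdivergences. By the Ward identity its integral is $\rho_a\rho_b$. The rest has
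an MB representation on ${\rm Re}\,z=0$, to which only the $n_i$ contribute. The
massless bubble formula gives their kernels as $G(z)/\eb$ times
\[
e_1,\qquad 2\eb e_2-(1-2\e)e_1,\qquad -(1-2\e)e_1,\qquad
\text{with}\quad e_j=\frac2{(j-\e)^2-z^2}.
\]
Hence $\rho_X=\rho_a\rho_b+2\kappa\mb G(z)(\e e_1-2e_2)$. Shifting the contour
gives \eqref{rX} and completes \eqref{PX}.

\subsection{Triple-gauge graphs}

\paragraph{Two bosons on one Wilson line.} Let $a$ split into $b$ and $c$, with
$b$ outermost and carrying the fraction $\al$ of $x$. The vertex contracted with
$n^\nu n^\rho$ gives $(1-2\al)x\,n^\mu$. The loop gives
\[
\cB_\al(t)=\Gamma(\e)[\ab b+\al c+\al\ab t]^{-\e}.
\]
Let $j_\al$ and $S_\al$ be the one-loop integrals with propagator
$\cB_\al/(t+a)$, regarded as functions of the length of this line. Integrating
over the two attachment points gives
\[
-\int d\al\,\frac{1-2\al}\ab\Big[\frac{f_\al(\al\Lambda)}\al-f_\al(\Lambda)\Big],
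\qquad f=j\ \text{or}\ S .
\]
There are two such graphs in $J^2$ and two in $S$. The difference $j_\al-S_\al$
tends to a constant at large length, so their total is
\begin{equation}\label{TW}
-2\int\frac{d\al}\al\,(j_\al-S_\al)(\al\Lambda)+4\int d\al\,(j_\al-S_\al).
\end{equation}
By \eqref{lin}, the second term is
$-8\int d\nu\,\delta(v)[\ln(-s/m^2)+H_{2\e-1}-h]$, with $m^2$ as in \eqref{m2}.

\paragraph{Two bosons on the fermion line.} Let the fermion emit $b$ with
momentum $l$ and then $c$, and let these merge into $a$ with momentum $k$. The
numerator, with all signs of the graph included, is
\begin{align*}
&{\rm tr}\,\slashed q_1\big[-2\eb(2y-x)\slashed q_2
+\slashed n\slashed q_2(2\slashed k-\slashed l)-(\slashed k+\slashed l)\slashed q_2\slashed n\big]\\
&\quad=2\eb(2y-x)(2\bar x\,p\cdot l+k_\perp\!\cdot l_\perp)+4\bar x\bar y\,p\cdot(k-2l)
-4\bar xl_\perp^2-2\bar yk_\perp^2-4x\,k_\perp\!\cdot l_\perp .
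\end{align*}
We assign $\al,\ab v,\ab\bar v$ to the lines $c,q_2,b$, so that
$\hat m^2=c/\ab+\bar vb/\al$. Using $2\bar x\,p\cdot k=P_k-k_\perp^2$, the $l$
integration turns the numerator into
\[
-4(3-2\e)\bar x\,\Gamma(\e)\Delta^{-\e}+\Gamma(1+\e)\Delta^{-1-\e}
\Big(2P_k\big[\bar y-2\al\bar y+\eb\al(2y-x)\big]-4k_\perp^2(\al+\ab^2\bar v)\Big),
\]
where now $y=\ab v+\al x$.

In the term $2P_k\bar y$ we integrate over $k$ first. This gives a bubble
inserted into the propagator of $b$. After relabelling $a\leftrightarrow b$, its
contribution to $\ln J^2$ is
\begin{equation}\label{TF}
-2\int\frac{d\al}\al\,j_\al(\al\Lambda).
\end{equation}
The other terms follow from \eqref{rule}. The regulator turns $1/v$ into
$(\be v)^\eta/v$, whose $\eta^0$ coefficient is $[1/v]_++\delta(v)\ln\be$. Their
contribution to $\ln J^2$ is
\begin{align}
\int d\nu\Big\{&-8\delta(v)\ln\be-8\pv+8(2-\e)(1-\al\bb)-4\eb\be\nn
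&-8g(u)\Big[(2-\e)\ab\bar u+\eb\Big(\ab\bb+\be+\frac{\ab\be\bar v}\al\Big)\Big]\Big\}.
\label{TF2}
\end{align}

\paragraph{Self-energy.} Reverse the signs of $k$ and $l$, so that $q_1=p+k$ and
$q_2=p+l$. In Euclidean notation,
\[
U=4\eb\int_{k,l}\frac{q_1\,(2l-k)\cdot q_2+q_2\,(2k-l)\cdot q_1-(k+l)\,q_1\!\cdot q_2}
{q_1^2q_2^2(k^2+a)(l^2+b)((k-l)^2+c)}.
\]
Taking the divergence and symmetrising in $a,b$ gives
\begin{align}
\rho_T&=4\kappa\int_{k,l}\frac{2(1-2\e)l^2-(3-2\e)k\cdot l+4(k\cdot l)^2/k^2}
{k^2l^2(k^2+a)(l^2+b)((k-l)^2+c)}\nn
&=\frac4{2-\e}\int d\nu\big[2(1-2\e)\delta(v)+2\ab+\eb\be(4\al-3+2\e)\big].\label{rT}
\end{align}

\paragraph{Sum.} The function $\cT$ is the sum of \eqref{TW}, \eqref{TF},
\eqref{TF2}, $-\rho_T$ and $-Y$. In the integrals $\int d\al/\al$ of \eqref{TW}
and \eqref{TF} we write $\cB_\al=\tau_b+(\cB_\al-\tau_b)$.

For the part $\tau_b$, the operation $\int d\al\,f(\al\Lambda)/\al$ divides the
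transforms \eqref{tr1} by $\eta$. It therefore selects their $\eta^1$
coefficients,
\[
\hat j_a=-\tau_a[h^2+2\zeta_2-\psi'(2-\e)],\qquad
\hat S_a=-\tau_a[(L_a+H_{\e-1})^2+\zeta_2+\psi'(\e)].
\]
The symmetric part of $\tau_b(2\hat S_a-4\hat j_a)-Y$ is $\cT_0$. The other
contributions are
\begin{align}
\cT_1&=4\int\frac{d\al}\al\Big\{\frac{\cB_\al-\tau_b}{t+a}
\Big(\ln\frac{-s\al}t+H_{-\e}-2h\Big)\Big\},\nn
\cT_2&=\int d\nu\,w_\e,\qquad
\cT_3=-8\eb\int d\nu\,\frac{\ab\be\bar v}\al\,g(u),\label{Tex}
\end{align}
with the braces of \eqref{lin} and
\begin{align}
w_\e={}&-8\delta(v)\Big[\ln\frac{-s\be}{m^2}+H_{2\e-1}-h+\frac{1-2\e}{2-\e}\Big]-8\pv
+8(2-\e)(1-\al\bb)-4\eb\be\nn
&-\frac{8\ab+4\eb\be(4\al-3+2\e)}{2-\e}-8g(u)\big[(2-\e)\ab\bar u+\eb(\ab\bb+\be)\big].
\end{align}
These representations are exact in $\e$.

\paragraph{Extraction of the poles.} Besides the overall pole, $\cT_2$ diverges
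only at $\be=0$ and $\cT_3$ only at $\al=0$. We subtract the same integrals with
$m^2$ replaced by $\bb a$ and by $\be\bar vb/\al$, respectively. In each case the
difference of the integrands vanishes at the singular endpoint and cancels the
pole of $\Gamma(2\e)$. Its limit $\e\to0$ is the integral in \eqref{T2} or
\eqref{T3}. The subtracted terms follow from \eqref{avg} and from the first
identity in \eqref{g2}. They are the explicit terms of \eqref{T2} and \eqref{T3}.

From $\cT_1$ we subtract its value at $c=0$. The difference is the last line of
\eqref{T1}. At $c=0$ we split $b+\al t$ by an MB integral. The residue at $z=0$
combines with the term $-\tau_b$ to give the second line of \eqref{T1}. The rest
is
\[
-4\mb\frac{G(z)}{z^2}\big[L_a+H_{-z-1}+H_{\e+z-1}-2H_{-\e-z}+H_{-\e}-2h\big],
\qquad -\e<{\rm Re}\,z<0 .
\]
We apply \eqref{ibp}, reverse the sign of $z$ and shift the contour. This gives
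the first line.

\paragraph{Photonic cases.} We evaluate these directly from \eqref{Tex}. For
$ab=0$,
\[
\cT_1=4\int d\nu\,\frac{\delta(v)}\al\Big[\ln\frac{-s\al}{m^2}+H_{2\e-1}-2h\Big].
\]
For $(0,b,b)$ this is a product of beta integrals. For $(a,0,a)$ the substitution
$\xi=\be/(1-\al\bb)$ gives $m^2=a/(1-\al\xi)$ and the weight
$\al^{-1-\e}\xi^{\e-1}(1-\al\xi)^{\e-1}$. Integration at fixed $\al\xi$ then
leaves beta integrals. The results are the first two lines of \eqref{Tph}.

In $\cT_2(0,b,b)$ the $\delta(v)$ term gives
\[
\frac{4\tau_b^2}{1+2\e}\Big[L_b+2H_\e-2H_{1+2\e}+H_{2\e-1}-h+\frac{1-2\e}{2-\e}\Big].
\]
In the other terms we integrate over $\be$ with \eqref{g2}. This leaves
\[
\frac8\e\pv+\frac{4(1-3\e)}{2-\e}+8\ab\Big[\frac{1+2\e}{\e(2-\e)}-\frac3{\e^2}\Big]
+\frac{8(3-\e)}\e\,\ab\Big(\bar v^2g(v)-\frac v\eb\Big)-8\bar vg(v),
\]
to be integrated with the weight
$\Gamma(2\e)b^{-2\e}(\al\ab)^\e(1-v\ab)^{-2\e}$. Define
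$\Xi=(\Omega_b/\tau_b^2-1)/(2\e^2)=\zeta_2-\zeta_3\e+\dots$ In units of
$\e\tau_b^2/2$ the five integrals are
\begin{gather*}
\pv\to\frac{\e(1-2\e)\Xi-H_{-\e}}{1+2\e}-\frac{2\e}{(1+2\e)^2},\qquad
1\to\frac{1-2\e\eb\,\Xi}{1-2\e},\qquad \bar vg\to\frac{\Xi-1/\eb}{1-2\e},\\
\ab\to\frac{1-\e+2\e^2}{2(1-4\e^2)}-\frac{\e^2\eb\,\Xi}{1-2\e},\qquad
\ab\Big(\bar v^2g-\frac v\eb\Big)\to\frac{\e(2+\e)}{\eb(1+2\e)^2}
-\frac{\e(3+2\e)\Xi}{2(1+2\e)}.
\end{gather*}
The three without $g$ are beta integrals and Gauss sums. In the other two we
write $\bar v^{2-\e}g=\int_v^1dx\,\bar x^{1-\e}/x$ and integrate over $v$ at fixed
$\xi=\al/(1-v\ab)$. Expansion in $x\xi$ then gives telescoping series, which
reduce to
$\sum_{n\ge1}(n-1)!\,(1+\e)_{n-1}/[(\eb)_n(1+2\e)_n]=\Xi$.
Adding the terms gives the third line of \eqref{Tph}.

In $\cT_3(a,0,a)$ we subtract the integral with $m^2$ replaced by $a$. By
\eqref{mom}, that integral is
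\[
-\frac8\eb\,\Gamma(2\e)B(-\e,2-\e)\,a^{-2\e}\big[1-(2-\e)\Theta_0+2\Theta_\e\big].
\]
The remainder is
\[
8\int_0^1du\,\frac{-u\ln u}{\bar u}\int_u^1\frac{d\be}{\be^2}
\Big[\zeta_2-{\rm Li}_2(\bb)+\frac{\be\ln\be}\bb\Big]=8\zeta_2-10\zeta_4,
\]
since the inner integral equals $[\zeta_2-{\rm Li}_2(\bar u)]/u-\zeta_2$. This
gives the last line of \eqref{Tph}.

\subsection{Boson self-energies and renormalisation}

The longitudinal parts of the propagators drop out of $F_\sigma$ by current
conservation. The transverse parts and the mass counterterms give \eqref{lin} with
$f=\Phi$:
\[
D_\Sigma=-2\Big\{\Phi\Big(\ln\frac{-s}t+H_{-\e}-2h+\kappa\Big)\Big\}.
\]
For $t\to\infty$, $t\Phi$ approaches the massless vacuum polarisation
$\Pi B_\e t^{-\e}$. For $t\to0$ it approaches $R_A$, because
\[
\Sigma^{AZ}(0)=\frac{2e^2M_W^2\tau_W}{s_wc_w},\qquad
\frac{\Sigma^{AA}(-t)}t\to e^2\big[(3+\tfrac23\e)\tau_W-\tfrac{16}9\tau_{m_t^2}\big].
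\]
Both limits are exact in $\e$. The $1/\e$ part of $\Phi$ is a sum of simple poles
at $t=0$, $-M_Z^2$ and $-M_W^2$, and its residue at $-M_Z^2$ is $R_Z$. The bracket
defining $\Phi_R$ in \eqref{Phi} is therefore finite as $\e\to0$ and integrable at
both ends. The subtracted terms are beta integrals, and \eqref{DS} follows.

Finally, coupling renormalisation replaces $C_a$ by $C_a-\dot C_a/(16\pi^2\e)$ in
\eqref{one}. This gives the last term of \eqref{main} and completes the
derivation.

\section{Checks and the SU(2) constant}\label{se:chk}

The decimal numbers in this section were obtained by summing series of residues
by hand. The result \eqref{main} does not depend on them.

\paragraph{Abelian graphs.} For one massive and one massless boson, the mixed term
of $D_2$ is
\[
a^{-2\e}\Big[\frac{\frac32-12\zeta_2+24\zeta_3}\e-\frac74-18\zeta_2-24\zeta_3+58\zeta_4\Big].
\]
Adding $2(-s)^{-2\e}\cH_F$ gives
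$(3-4\pi^2+48\zeta_3)L_a-2+\frac{20}3\pi^2-84\zeta_3+\frac7{45}\pi^4$, which is
Eq.~(6) of Ref.~\cite{FKPS}.

For a single massive boson the poles cancel as well. The explicit terms contribute
$70\zeta_4-42\zeta_3-7\zeta_2-\frac{19}4=9.012$ to the constant, the contour
integrals $-21.108$, and $\cH_F$ contributes $-12.295$. The total is $-24.39$.
This agrees with the constant in $f^{(2)}-\frac12[f^{(1)}]^2$ of
Ref.~\cite{FKPS}, which contains ${\rm Li}_4(\frac12)$.

\paragraph{Matter loops.} For a massless fermion or scalar loop in a massive
propagator, \eqref{main} gives the constants $\frac{115}9+\frac{16}{27}\pi^2$ and
$\frac{157}{36}+\frac{10}{27}\pi^2$. Both agree with Ref.~\cite{FKM}.

\paragraph{Infrared structure.} Give the photon a small squared mass $\lambda$,
and collect the terms proportional to $\tau_\lambda\tau_W$ in the exact
representations of Section~\ref{se:der}. In \eqref{D2} they add up to
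$4C_WI_A\delta_A\tau_WD_1(\lambda)$, to all orders in $\e$. This cancels the
isospin-dependent part of $R_AD_1(\lambda)$. What remains is the decoupling of the
W boson and the top quark from the electric charge, as QED factorisation requires.

\paragraph{SU(2) Higgs model.} Take $g_1=0$, $g_2=1$, $M_H=M_W=\mu=1$ and no
fermion loops. The non-Abelian part of $D_2$ is $\frac34(\cT-\cX)$. The terms of
$\cT-\cX$ that contain no integrals are
\begin{align}
&\frac2{\e^3}+\frac{10-2\zeta_2}{\e^2}+\frac{26-14\zeta_2-26\zeta_3}\e
+\frac{253}4-24\zeta_2+\frac{116}3\zeta_3-62\zeta_4\nn
&\quad+L\Big[-\frac4{\e^2}+\frac{4\zeta_2-8}\e-16-12\zeta_2+4\zeta_3\Big].\label{expl}
\end{align}
With this expression all poles cancel in \eqref{main}. The coefficient of $L$ in
the finite part of the renormalised $\ln D$ is $4.099$. This agrees with the value
$-\frac{391}{18}-5\zeta_3+\frac{15}4\sqrt3\pi+\frac{13}2\sqrt3\,{\rm Cl}_2(\frac\pi3)$
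in Eq.~(21) of Ref.~\cite{JKPS}.

At $L=0$, and in units of $\frac34$, the finite contributions are as follows.
\begin{center}
\begin{tabular}{lr}
\hline
explicit terms \eqref{expl} & $3.147$\\
contour integrals in $\cT-\cX$ & $2.457$\\
twofold integral in $\cT_1$ & $48.733$\\
threefold integrals in $\cT_2+\cT_3$ & $-16.371$\\
$D_\Sigma$ & $-4.234$\\
counterterm multiplying $D_1$ & $-25.169$\\
hard part with its counterterm & $-81.740$\\
\hline
sum & $-73.177$\\
\hline
\end{tabular}
\end{center}
The non-Abelian and Higgs contribution to the two-loop form factor of
Refs.~\cite{JKPS,JS} is therefore completed by the constant
\begin{equation}
-54.9\,\Big(\frac{g_2^2}{16\pi^2}\Big)^2 .
\end{equation}
For the SM the corresponding term is given by \eqref{main}. We have not evaluated
its integrals numerically at the physical masses.

\end{document}
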